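\documentclass[11pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\z}{\zeta}
\newcommand{\f}{\phi}
\newcommand{\F}{\Phi}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\bigskip\stepcounter{section}\noindent{\bf \thesection. #1}.}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Ladder Operators and a Converse Theorem for Polynomials
Orthogonal on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ismail and Witte obtained ladder operators and second order differential and
$q$-difference equations for polynomials orthogonal with respect to a smooth
weight on the unit circle. We extend their formulas to every measure of infinite
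support and prove a converse: the polynomials satisfy second order equations with
polynomial coefficients of bounded degree if and only if the measure is
semiclassical. Neither the order nor the bound on the degree can be relaxed. In
particular, we construct a singular measure whose orthogonal polynomials are
trinomials. They satisfy third order Euler equations, although the measure is not
even in the Laguerre--Hahn class.
\end{abstract}

{\bf Running Title}: Ladder Operators and a Converse Theorem

\sect{Introduction}
Let $\mu$ be a probability measure with infinite support on the unit circle, and
write $\av{f}=\int f\,d\mu$. We denote its orthonormal polynomials, monic
polynomials and reflection coefficients by
\[
\f_n(z)=\ka_nz^n+\cdots\quad(\ka_n>0),\qquad \F_n=\f_n/\ka_n,\qquad r_n=\F_n(0),
\]
and we put $\F_n^*(z)=z^n\overline{\F_n(1/\bar z)}$, $\f_n^*=\ka_n\F_n^*$. For the
general theory see \cite{Si} and \cite{Sz}. Differential and $q$-difference
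equations will be treated together. Fix $0<q\le1$ and let
\[
(\sigma f)(z)=f(qz),\qquad D_qf=\frac{f-\sigma f}{(1-q)z},\qquad \vt=zD_q,\qquad
[k]=\frac{1-q^k}{1-q},
\]
with $D_1=d/dz$ and $[k]=k$ when $q=1$. Then
\begin{equation}\label{leib}
\vt z^k=[k]z^k,\qquad \vt(fg)=(\sigma f)\,\vt g+g\,\vt f .
\end{equation}

Ismail and Witte \cite[Theorems 2.1 and 4.1]{IW} expressed $D_q\f_n$ through
$\f_{n-1}$, $\f_n$ and $\f_n^*$ when $\mu$ has a sufficiently smooth weight, and
deduced a second order equation when $r_n\ne0$. Their compatibility conditions
were completed by Basor and Chen \cite{BC} and by Forrester and Witte \cite{FW},
the latter for complex weights. Simanek \cite{Sim} treated paraorthogonal
polynomials for differentiable weights. He also observed that, for each fixed $n$,
a general measure may be replaced by a Bernstein--Szeg\H{o} weight depending on
$n$. In \S2 we prove the formulas of \cite{IW} directly for an arbitrary measure,
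with no condition on the $r_n$.

Every polynomial satisfies many differential equations, so the real issue is how
simple the coefficients can be made. Let $\Pi_d$ be the space of polynomials of
degree at most $d$. By an equation of order $\le s$ and degree $\le d$ we mean
\begin{equation}\label{eqn}
A_s\vt^sy+\cdots+A_1\vt y+A_0y=0,\qquad A_i\in\Pi_d,\ \text{not all zero}.
\end{equation}
Using $D_q$ in place of $\vt$ changes the degree by at most $s$. Let $d_n$ be the
least degree of an equation of order $\le2$ satisfied by $\F_n$. Let $\delta_n$
be the least $d$ for which there is a \emph{ladder system}
\begin{equation}\label{ladder}
A\,\vt\F_n,\ A\,\vt\F_n^*\ \in\ \Pi_d\F_n+\Pi_d\F_n^*,\qquad 0\ne A\in\Pi_d .
\end{equation}
All coefficients may depend on $n$. We call $\mu$ \emph{semiclassical} (for the
given $q$) if there are polynomials $A\neq0$ and $B$ such that the Pearson equation
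\begin{equation}\label{pearson}
\av{A\,\vt f+Bf}=0
\end{equation}
holds for all Laurent polynomials $f$.

Semiclassical weights are known to give bounded $d_n$; see the examples in
\cite{IW} and, for recent work, \cite{BRS}. On the real line the converse is a
theorem of Hahn \cite{H1}, \cite{H2}. On the circle, Branquinho and Rebocho
\cite{BR1} used matrix differential equations to characterize the Laguerre--Hahn
class, in which the Carath\'eodory function satisfies a Riccati equation with
polynomial coefficients. For a scalar equation in $\F_n$ alone, the closest result
we know is that of Borrego-Morell \cite{Bo}, which continues \cite{BS}. He
classifies the measures for which $Ay''+B_ny'+C_ny=0$ holds with $y=\F_n$, where
$A$ is one of $1$, $z$, $z(1-z)$, $z^2$, $\deg B_n\le1$, and $C_n$ is constant.

In \S3 we show that $\delta_n$ is either bounded or exceeds $n/3$ infinitely
often. In \S4 we prove the main result, Theorem \ref{main}: for every $\mu$ and
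every $0<q\le1$, the sequence $d_n$ is bounded if and only if $\mu$ is
semiclassical. If $r_n\ne0$ for all large $n$, then $d_n=o(n)$ already suffices.

In \S5 we show that this is best possible. In general $d_n$ can be unbounded and
grow arbitrarily slowly. As for the order, it is conjectured on the real line that
fourth order equations of bounded degree force the Laguerre--Hahn property; see
\cite{KMR} and \cite{Ma}. We prove that on the circle this is false already for
order three.

\sect{Ladder Operators}
We use the following standard facts \cite[Chapters 1 and 2]{Si},
\cite[Chapter XI]{Sz}. Orthogonality reads
\begin{equation}\label{orth}
\av{z^{-k}\F_n}=0\quad(0\le k<n),\qquad \av{z^{-k}\F_n^*}=0\quad(0<k\le n).
\end{equation}
The zeros of $\F_n$ lie in $|z|<1$, so $\F_n$ and $\F_n^*$ are coprime. Moreover
$|r_n|<1$ for $n\ge1$, and
\begin{align}
&\F_n=z\F_{n-1}+r_n\F_{n-1}^*, &&\F_n^*=\F_{n-1}^*+\bar r_nz\F_{n-1},\label{rec}\\
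&\F_n-r_n\F_n^*=(1-|r_n|^2)z\F_{n-1},
&&\F_n^*-\bar r_n\F_n=(1-|r_n|^2)\F_{n-1}^*,\label{inv}
\end{align}
with $\av{|\F_n|^2}=\ka_n^{-2}=\prod_{j=1}^n(1-|r_j|^2)$. By Verblunsky's theorem
every sequence $r_1,r_2,\dots$ in the open unit disk comes from a unique $\mu$.
With $p^\dagger(\z)=\overline{p(1/\bar\z)}$, the Christoffel--Darboux formula is
\begin{equation}\label{cd}
K(z,\z):=\sum_{k=0}^{n-1}\f_k(z)\f_k^\dagger(\z)
=\frac{\f_n^*(z)(\f_n^*)^\dagger(\z)-\f_n(z)\f_n^\dagger(\z)}{1-z/\z}.
\end{equation}

Let $n\ge1$, let $z\neq0$ be such that $z$ and $qz$ lie outside the support of
$\mu$, and let $\gamma=\gamma(z)$ be arbitrary. For $p=\f_n$ or $p=\f_n^*$ define
\begin{align*}
I(p)&=\int(q\vt_\z-\gamma\z)
\left\{\frac{\f_n(\z)\,p^\dagger(\z/q)}{\z-qz}\right\}d\mu(\z),\\
J(p)&=\int(q\vt_\z-\gamma qz)
\left\{\frac{\f_n^*(\z)\,p^\dagger(\z/q)}{\z-qz}\right\}d\mu(\z).
\end{align*}
The integrands are rational in $\z$ and have no poles on the support.

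\begin{thm}\label{gen}
For every $\mu$, every $0<q\le1$ and every $\gamma$,
\begin{align}
D_q\f_n(z)&=[n]\frac{\ka_{n-1}}{\ka_n}\f_{n-1}(z)
+I(\f_n^*)\f_n^*(z)-I(\f_n)\f_n(z),\label{low}\\
D_q\f_n^*(z)&=J(\f_n^*)\f_n^*(z)-J(\f_n)\f_n(z).\label{low*}
\end{align}
\end{thm}
\pf As in \cite{IW} we use the kernel (\ref{cd}), but we do not integrate by parts.
Put
\[
G(\z)=\frac q\z K(z,\z/q)
=q\,\frac{\f_n^*(z)(\f_n^*)^\dagger(\z/q)-\f_n(z)\f_n^\dagger(\z/q)}{\z-qz}.
\]
This is a linear combination of $\z^{-1},\dots,\z^{-n}$, in which $\z^{-n}$ has
coefficient $q^n\ka_{n-1}\f_{n-1}(z)$. Since $\z G(q\z)=K(z,\z)$ reproduces
$\Pi_{n-1}$, formula (\ref{leib}) gives
\begin{equation}\label{repr}
\av{\vt(pG)}=D_qp(z)+\av{p\,\vt G},\qquad p\in\Pi_n .
\end{equation}
The last two terms of (\ref{low}) add up to
$\av{\vt(\f_nG)}-\gamma\av{\z\f_nG}$. By (\ref{orth}) we have $\av{\z\f_nG}=0$ and
\[
\av{\f_n\vt G}=[-n]\,q^n\frac{\ka_{n-1}}{\ka_n}\f_{n-1}(z)
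=-[n]\frac{\ka_{n-1}}{\ka_n}\f_{n-1}(z).
\]
Thus (\ref{repr}) proves (\ref{low}). The right side of (\ref{low*}) is
$\av{\vt(\f_n^*G)}-\gamma z\av{\f_n^*G}$, and
$\av{\f_n^*G}=\av{\f_n^*\vt G}=0$ by (\ref{orth}). So (\ref{repr}) proves
(\ref{low*}) too. \eop

\noindent{\bf Remark 1.} Let $d\mu=w\,d\z/(i\z)$, and let $H$ be the function in
braces in $I(p)$. If $q=1$ and $w=e^{-v}$ is smooth, then
$\av{\vt H}=\av{\z v'H}$. The choice $\gamma=v'(z)$ gives
\[
I(p)=-i\int_{|\z|=1}\frac{v'(z)-v'(\z)}{z-\z}\,\f_n(\z)\overline{p(\z)}\,w(\z)\,d\z ,
\]
and (\ref{low}) becomes Theorem 2.1 of \cite{IW}. If $q<1$, $|z|<1$, and $w$ is
analytic in $q\le|\z|\le1/q$ with $D_qw=-\sigma(uw)$, a shift of contour gives
$\av{q\vt H}=\av{\z uH}$. The choice $\gamma=u(qz)$ then gives the formula of
Theorem 4.1 of \cite{IW}.

\medskip
By (\ref{inv}), $\ka_{n-1}z\f_{n-1}/\ka_n=\f_n-r_n\f_n^*$. Hence Theorem \ref{gen}
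is the system
\begin{equation}\label{sys}
D_q\f_n=a\f_n+b\f_n^*,\qquad D_q\f_n^*=c\f_n+e\f_n^*,
\end{equation}
where $a=[n]/z-I(\f_n)$, $b=I(\f_n^*)-[n]r_n/z$, $c=-J(\f_n)$ and $e=J(\f_n^*)$.
Eliminating $\f_n^*$ by (\ref{inv}) gives a lowering operator if $r_n\neq0$.
Eliminating it by (\ref{rec}) gives a raising operator if $r_{n+1}\ne0$. The
second order equation needs neither condition.

\begin{cor}
Let $q=1$ and let $\gamma$ be meromorphic in a domain disjoint from the support of
$\mu$. There we have the functional equation $a+e=n/z+\gamma$. Either $b\equiv0$
and $\f_n'=a\f_n$, or
\begin{equation}\label{ode}
\f_n''-\Big(\frac nz+\gamma+\frac{b'}b\Big)\f_n'
+\Big(ae-bc-a'+a\frac{b'}b\Big)\f_n=0 .
\end{equation}
\end{cor}
\pf Since $\f_n\f_n^\dagger=\f_n^*(\f_n^*)^\dagger$, we have
$J(\f_n^*)-I(\f_n)=\gamma\av{|\f_n|^2}=\gamma$. Now differentiate the first
equation of (\ref{sys}) and eliminate $\f_n^*$ and its derivative. \eop

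\sect{The Pearson Equation}
The link between first order structure relations and the Pearson equation is well
known; see for instance \cite{BR2}. We need an exact form of it for a single $n$.
Let
\[
\Lambda_{n,d}=\operatorname{span}\{z^j:-n<j<n-d\}.
\]

\begin{lem}\label{window}
Let $0\le d<n$ and $0\ne A\in\Pi_d$. Then (\ref{ladder}) holds if and only if
there is $B\in\Pi_d$ such that (\ref{pearson}) holds for all $f\in\Lambda_{n,d}$.
Consequently $\delta_n\le n-1$ and $\delta_n\le\delta_{n+1}$.
\end{lem}
\pf As $\F_n$ and $\F_n^*$ are coprime and $d<n$, the space
$\Pi_d\F_n+\Pi_d\F_n^*$ has dimension $2d+2$. We claim that
\begin{equation}\label{H}
\Pi_d\F_n+\Pi_d\F_n^*=\{p\in\Pi_{n+d}:\av{z^{-k}p}=0\ \text{for}\ d<k<n\}.
\end{equation}
The left side is contained in the right by (\ref{orth}). The right side is the
orthogonal complement of $n-d-1$ monomials in $\Pi_{n+d}$, so it also has
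dimension $2d+2$. This proves (\ref{H}).

Let $E$ be spanned by $z^{-k}\F_n$ and $z^{-k}\F_n^*$, $d<k<n$. It is a subspace
of $\Lambda_{n,d}$ of dimension $2(n-d-1)$, hence of codimension $d+1$. The
functionals $f\mapsto\av{Bf}$, $B\in\Pi_d$, vanish on $E$ by (\ref{H}). For
$B\ne0$ they do not vanish at $B^\dagger\in\Lambda_{n,d}$. They are therefore all
the functionals on $\Lambda_{n,d}$ which vanish on $E$. Finally, for $p=\F_n$ or
$\F_n^*$ and $d<k<n$, (\ref{leib}) and (\ref{H}) give
\[
\av{A\,\vt(z^{-k}p)}=q^{-k}\av{z^{-k}A\,\vt p}.
\]
So $f\mapsto\av{A\vt f}$ vanishes on $E$ exactly when (\ref{ladder}) holds, and
the equivalence follows.

For $d=n-1$ the space (\ref{H}) is all of $\Pi_{2n-1}$, whence $\delta_n\le n-1$.
This gives $\delta_n\le\delta_{n+1}$ if $\delta_{n+1}=n$. Otherwise use
$\Lambda_{n,d}\subset\Lambda_{n+1,d}$ with $d=\delta_{n+1}$. \eop

\begin{thm}\label{gap}
If $\mu$ is semiclassical, then $\delta_n$ is bounded. If it is not, then
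$\delta_n\to\infty$, and $\delta_n>n/3$ for infinitely many $n$.
\end{thm}
\pf The first assertion follows from Lemma \ref{window}. Suppose next that
$\delta_n\le d$ for all $n$. For $n>d$, the pairs $(A,B)\in\Pi_d^2$ which satisfy
(\ref{pearson}) on $\Lambda_{n,d}$ form a decreasing sequence of nonzero finite
dimensional spaces. Some nonzero pair lies in all of them. It has $A\ne0$, since
otherwise $\av{BB^\dagger}=0$. Thus $\mu$ is semiclassical.

It remains to show that $\delta_n$ is bounded if $\delta_n\le n/3$ for all
$n\ge n_0$. Take $n\ge\max(n_0,9)$ and put $m=2n-3$, $d=\delta_n$,
$\tilde d=\delta_m$. Then
\begin{equation}\label{ineq}
d+\tilde d\le n-1,\qquad m-\tilde d\ge n+1 .
\end{equation}
Lemma \ref{window} gives operators $T=A\vt+B$ and
$\tilde T=\tilde A\vt+\tilde B$, with coefficients in $\Pi_d$ and
$\Pi_{\tilde d}$, such that $\av{Tf}=0$ on $\Lambda_{n,d}$ and $\av{\tilde Tf}=0$
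on $\Lambda_{m,\tilde d}$. Put $p=\sigma^{-1}\tilde A$ and
$\tilde p=\sigma^{-1}A$. By (\ref{leib}),
\[
T(pf)-\tilde T(\tilde pf)=Rf,\qquad R=Tp-\tilde T\tilde p\in\Pi_{d+\tilde d}.
\]
For $f=R^\dagger$, (\ref{ineq}) shows that $pf\in\Lambda_{n,d}$ and
$\tilde pf\in\Lambda_{m,\tilde d}$. Hence $\av{|R|^2}=0$ and $R=0$.

Write $p=\sum_{i=k}^lp_iz^i$ with $p_kp_l\ne0$ and $0\le k\le l\le\tilde d$, and
let $\nu_j=\av{Tz^j}$. Then
\[
\sum_{i=k}^lp_i\nu_{j+i}=\av{\tilde T(\tilde pz^j)}=0,\qquad -m<j<m-d-\tilde d .
\]
We know that $\nu_j=0$ for $-n<j<n-d$. By (\ref{ineq}) we may take $j=n-d-l$ and
$j=-n-k$, and these give $\nu_{n-d}=0$ and $\nu_{-n}=0$. Thus $\av{Tf}=0$ on
$\Lambda_{n+1,d}$, so $\delta_{n+1}\le\delta_n$ for all large $n$. \eop

\noindent{\bf Remark 2.} For $q=1$ the semiclassical measures have a familiar
description. Outside a finite set, which may carry point masses, $\mu$ has a
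smooth density $w$ with $\vt w=Rw$, for a single rational function $R$. The density
may jump at the exceptional points and may vanish on some of the arcs between them.
Indeed, (\ref{pearson}) says that $\vt(A\mu)=B\mu$ as distributions, and solutions
are smooth where $A\ne0$. Conversely, if $R=B/A$, then $A\vt\mu-B\mu$ has finite
support and is annihilated by a nonzero polynomial.

\sect{Second Order Equations}
A ladder system yields a second order equation, with
\begin{equation}\label{easy}
d_n\le3\delta_n .
\end{equation}
To see this let $d=\delta_n$ and $A\vt\F_n=B\F_n+C\F_n^*$ as in (\ref{ladder}). If
$C=0$ we are done. Otherwise apply $\vt$ and multiply by $A$ to get
$A(\sigma A)\vt^2\F_n\in\Pi_{2d}\F_n+\Pi_{2d}\F_n^*$. Then multiply by $C$ and
substitute $C\F_n^*=A\vt\F_n-B\F_n$.

We now prove an inequality in the other direction. Note first that if $y$ satisfies
an equation of order $\le s$ and degree $\le d$, then
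\begin{equation}\label{sym}
z^gy\quad\text{and}\quad z^ny^\dagger\quad
\text{satisfy such equations too, for all integers $g$ and $n$.}
\end{equation}
Indeed $\vt(z^gy)=z^g(q^g\vt+[g])y$. The map $y\mapsto y^\dagger$ turns $\vt$ into
$-\vt$ if $q=1$, and $\sigma$ into $\sigma^{-1}$ if $q<1$. It then suffices to
multiply the equation by $z^d$, and to apply $\sigma^s$ if $q<1$.

To obtain uniform degree bounds we use an ultrapower, a device familiar from
\cite{DS}. Fix a nonprincipal ultrafilter on the positive integers, and a sequence
of integers $h_j\ge1$. Let $\mathbb F$ be the field of sequences $(f_j)$ in
$\mathbb C(z)$, two sequences being identified if they agree on a set in the
ultrafilter. The operators $\sigma$ and $\vt$ act termwise. The \emph{constants},
that is, the solutions of $\vt f=0$, are the classes of sequences of complex
numbers. Let $\mathbb K$ consist of the classes of sequences of rational functions
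with $\deg f_j=O(h_j)$. This is a subfield of $\mathbb F$. It contains the constants
and is stable under $\vt$ and $\sigma^{\pm1}$.

A finite dimensional $\vt$-stable $\mathbb K$-subspace of $\mathbb F$ is a
differential module over $\mathbb K$ if $q=1$. If $q<1$ it is a difference module,
since $\sigma=1-(1-q)\vt$ acts on it injectively, hence bijectively. In both cases
we say \emph{module}; homomorphisms are $\mathbb K$-linear and commute with $\vt$.
We need only the elementary constructions with modules \cite{PS1}, \cite{PS2}.
The classes of one dimensional modules form a group under $\otimes$. The top
exterior power satisfies $\det M\cong\det S\otimes\det(M/S)$. An endomorphism of a
one dimensional module is a constant, and hence so is the determinant of any
endomorphism. We also have
\begin{equation}\label{one}
\text{isomorphic one dimensional modules contained in $\mathbb F$ are equal.}
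\end{equation}
For if $X\ne0$ is mapped to $Y$, then $\vt X/X=\vt Y/Y$, so $X/Y$ is a constant.

Let $M(X)$ be the $\mathbb K$-span of $X,\vt X,\vt^2X,\dots$. The next lemma is a
variant of Goursat's lemma.

\begin{lem}\label{pencil}
Let $X,Y\in\mathbb F$ be such that $M(X)$ and $M(Y)$ are distinct and two
dimensional, and put $S=M(X)\cap M(Y)$. Suppose that $\dim M(X+t_iY)\le2$ for two
distinct nonzero constants $t_1,t_2$. Then there is an isomorphism
$M(X)/S\to M(Y)/S$ which takes the class of $X$ to that of $Y$.
\end{lem}
\pf Put $N=M(X)+M(Y)$ and $M_i=M(X+t_iY)$. Then
\[
N/S=M(X)/S\ \oplus\ M(Y)/S,
\]
and the summands have the same dimension $s\in\{1,2\}$. The image $G_i$ of $M_i$
in $N/S$ projects onto each summand. If $\dim G_i=s$ for some $i$, then $G_i$ is
the graph of an isomorphism taking $X$ to $t_iY$, and we divide it by $t_i$.

Otherwise $s=1$ and $\dim G_1=\dim G_2=2$. Thus $\dim N=3$, $\dim M_i=2$ and
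$M_i\cap S=0$. Then $U_i=M_i\cap M(X)$ is a complement of $S$ in $M(X)$, so
$U_1\cong M(X)/S\cong U_2$. By (\ref{one}), $U_1=U_2$. In the same way
$V_i=M_i\cap M(Y)$ is one dimensional and independent of $i$. Since
$U_i\cap V_i=0$, we have $M_i=U_i\oplus V_i$, and so $M_1=M_2$. This module
contains $X$ and $Y$, hence $N$, contrary to $\dim N=3$. \eop

\begin{thm}\label{three}
There is a constant $C$, depending only on $q$, with the following property. Let
$\mu$ be arbitrary, let $1\le n<m$, and suppose that $r_nr_m\ne0$ and $r_k=0$ for
$n<k<m$. Then
\[
\delta_n\le C\max(1,d_{n-1},d_n,d_m).
\]
\end{thm}
\pf If not, there are measures $\mu_j$ and indices $n_j<m_j$ as in the statement
with $\delta_{n_j}>jh_j$, where $h_j$ is the maximum on the right. By Lemma
\ref{window},
\begin{equation}\label{big}
n_j,\ m_j,\ \delta_{n_j},\ \delta_{m_j}\quad\text{all exceed } jh_j .
\end{equation}
Form $\mathbb K$ with these $h_j$, and drop $j$ from the notation. Put $g=m-n$,
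and let $x,y\in\mathbb F$ be the classes of $\F_n,\F_n^*$.

The rational functions $\F_n/\F_n^*$ and $z^g\F_n/\F_n^*$ have degrees $n$ and
$m$. By (\ref{big}), both
\[
V=\mathbb Kx+\mathbb Ky\quad\text{and}\quad V'=\mathbb Kz^gx+\mathbb Ky
\]
are two dimensional. By (\ref{rec}),
\begin{equation}\label{jump}
\F_m=z^g\F_n+r_m\F_n^*,\qquad \F_m^*=\F_n^*+\bar r_mz^g\F_n ,
\end{equation}
so $V'$ is also spanned by $\F_m$ and $\F_m^*$. Neither $V$ nor $V'$ is
$\vt$-stable. Otherwise, clearing denominators would give a ladder system of degree
$O(h_j)$ at $n_j$ or $m_j$ for infinitely many $j$, contrary to (\ref{big}).

By (\ref{sym}), $M(x)$ and $M(y)$ have dimension at most two, and if one of them has
dimension one, so does the other. In that case $V$ would be stable. Hence $M(x)$,
$M(y)$ and $M(z^gx)=z^gM(x)$ are two dimensional. Also $M(x)\ne M(y)$ and
$M(z^gx)\ne M(y)$, since equality would make $V$ or $V'$ stable.

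By (\ref{inv}), $x-r_ny$ and $x-y/\bar r_n$ are constant multiples of $z\F_{n-1}$
and $\F_{n-1}^*$. By (\ref{jump}), $z^gx+r_my$ and $z^gx+y/\bar r_m$ are constant
multiples of $\F_m$ and $\F_m^*$. By (\ref{sym}), each of these four elements
generates a module of dimension at most two. As $0<|r_n|,|r_m|<1$, Lemma
\ref{pencil} applies to $(x,y)$ and to $(z^gx,y)$. It gives isomorphisms
\begin{equation}\label{isos}
\begin{aligned}
M(x)/S&\to M(y)/S, & x&\mapsto y, & S&=M(x)\cap M(y),\\
M(z^gx)/S'&\to M(y)/S', & z^gx&\mapsto y, & S'&=M(z^gx)\cap M(y).
\end{aligned}
\end{equation}
Therefore
\[
\det M(x)\cong\det M(y)\cong\det M(z^gx)\cong\mathbb Kz^{2g}\otimes\det M(x).
\]
So $\mathbb Kz^{2g}\cong\mathbb K$, and $z^{2g}\in\mathbb K$ by (\ref{one}). This
means that $g=O(h_j)$ on a set in the ultrafilter, so $z^g\in\mathbb K$.

It follows that $M(z^gx)=M(x)$ and $S'=S$. Now (\ref{isos}) yields an automorphism
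of $M(x)/S$ with
\[
x\mapsto z^gx,\qquad \vt x\mapsto z^g(q^g\vt x+[g]x).
\]
Its determinant is $z^g$ if $\dim M(x)/S=1$, and $q^gz^{2g}$ if $\dim M(x)/S=2$.
Neither is a constant, because $g\ge1$. This is a contradiction. \eop

\begin{thm}\label{main}
Let $0<q\le1$ and let $\mu$ be any probability measure with infinite support on the
unit circle. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\mu$ is semiclassical.
\item[\rm(ii)] There are ladder systems (\ref{ladder}) for all $n$, with $A$ and
$d$ independent of $n$.
\item[\rm(iii)] There are ladder systems of bounded degree for infinitely many $n$.
\item[\rm(iv)] Every $\F_n$ satisfies an equation of order at most two, of degree
bounded independently of $n$.
\end{enumerate}
There is also $\epsilon>0$, depending only on $q$, such that if $r_n\ne0$ for all
large $n$, then these conditions are equivalent to
\begin{enumerate}
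\item[\rm(v)] $d_n\le\epsilon n$ for all large $n$.
\end{enumerate}
\end{thm}
\pf Lemma \ref{window} shows that (i) implies (ii); for $n\le d$ there is nothing
to prove, as then $\Pi_d\F_n+\Pi_d\F_n^*=\Pi_{n+d}$. Clearly (ii) implies (iii),
and (iii) implies (i) by Theorem \ref{gap}. By (\ref{easy}), (ii) implies (iv) and
(v).

Assume (iv). If infinitely many $r_n$ are nonzero, Theorem \ref{three} gives (iii).
If $r_n=0$ for $n>N$, then $\F_n=z^{n-N}\F_N$ and $\F_n^*=\F_N^*$ for $n\ge N$.
Then (\ref{ladder}) holds with $A=\F_N\F_N^*$ and $d=2N$, which again gives (iii).

Finally take $\epsilon=1/(4C)$, and assume (v) and $r_n\ne0$ for large $n$. Theorem
\ref{three} with $m=n+1$ gives $\delta_n\le(n+1)/4\le n/3$ for large $n$. So (i)
holds by Theorem \ref{gap}. \eop

\noindent{\bf Remark 3.} We always have $d_n\le n$, since $\F_n$ solves
$\F_n\vt y-(\vt\F_n)y=0$. The linear rate in (v) is therefore optimal. Our proof
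gives no numerical value for $C$ or $\epsilon$.

\sect{Higher Order and Unbounded Degree}
We show that neither restriction in condition (iv) can be weakened. Lower bounds for
$d_n$ will come from gaps between exponents.

\begin{lem}\label{blocks}
Let $y=y_1+\cdots+y_s$, where the $y_i$ are nonzero Laurent polynomials and the
lowest exponent in $y_{i+1}$ exceeds the highest in $y_i$ by more than $d$. Then
$y$ satisfies no equation of order $<s$ and degree $\le d$.
\end{lem}
\pf Write such an equation as $Ly=0$, where $L=\sum_{k=0}^dz^kp_k(\vt)$ and
$\deg p_k<s$. The $Ly_i$ involve disjoint sets of exponents, so all of them vanish.
Let $l_i$ be the lowest exponent in $y_i$, and let $k$ be least with $p_k\ne0$.
Then $p_k$ vanishes at the $s$ distinct points $[l_i]$, which is impossible. \eop

The next example rests on the fact that the backward step (\ref{inv}), which is the
Schur--Cohn transform, takes a trinomial with exponents $0<a<b$ to one with exponents
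$0$, $a$, $b-a$. It thus performs Euclid's algorithm on the exponents. We run this
algorithm in reverse along the Fibonacci numbers
\[
f_1=1,\quad f_2=2,\quad f_{j+1}=f_j+f_{j-1}.
\]
Let $\tau=(\sqrt5-1)/2$, so that $1-\tau^2=\tau$. Let $\varepsilon_j=-1$ if $3$
divides $j$, and $\varepsilon_j=1$ otherwise, so that
$\varepsilon_{j+1}=-\varepsilon_{j-1}\varepsilon_j$.

\begin{thm}\label{fib}
Let $\mu$ have the reflection coefficients
\[
r_1=\tau^3,\qquad r_{f_j}=\varepsilon_j\tau\quad(j\ge2),\qquad
r_n=0\quad\text{otherwise}.
\]
Then for $j\ge2$ and $f_j\le n<f_{j+1}$,
\begin{equation}\label{tri}
\F_n(z)=z^n+\varepsilon_{j-1}\tau^2z^{n-f_{j-1}}+\varepsilon_j\tau z^{n-f_j}.
\end{equation}
Hence, for every $q$, $\F_n$ satisfies the third order equation of degree zero
\begin{equation}\label{euler}
(\vt-[n])(\vt-[n-f_{j-1}])(\vt-[n-f_j])\F_n=0 .
\end{equation}
The measure is not semiclassical for any $q$. It is singular, its support is the
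whole circle, and
\[
F(z)=\int\frac{\z+z}{\z-z}\,d\mu(\z),\qquad|z|<1,
\]
has no meromorphic continuation across any arc. In particular $F$ satisfies no
nontrivial Riccati equation with polynomial coefficients.
\end{thm}
\pf By (\ref{rec}), $\F_2=z^2+\tau^3(1+\tau)z+\tau=z^2+\tau^2z+\tau$, which is
(\ref{tri}) for $n=2$. Suppose that (\ref{tri}) holds for $n=f_j$. It then holds
for $f_j\le n<f_{j+1}$, as the intervening reflection coefficients vanish. Put
$a=f_{j-1}$, $b=f_j$, $s=\varepsilon_{j-1}$ and $t=\varepsilon_j$. Then
$r_{a+b}=-st\tau$, and (\ref{jump}) gives
\begin{align*}
\F_{a+b}^*&=1+s\tau^2z^a+t\tau z^b-st\tau z^a\,(z^b+s\tau^2z^{b-a}+t\tau)\\
&=1+t\tau(1-\tau^2)z^b-st\tau z^{a+b}
=1+\varepsilon_j\tau^2z^{f_j}+\varepsilon_{j+1}\tau z^{f_{j+1}} .
\end{align*}
This proves (\ref{tri}) by induction, and (\ref{euler}) follows. The gaps between
the three exponents tend to infinity. So $d_n\to\infty$ by Lemma \ref{blocks}, and
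$\mu$ is not semiclassical.

Let $w\,d\theta$ be the absolutely continuous part of $\mu$. By (\ref{tri}) and the
Riemann--Lebesgue lemma,
\[
(1+\tau^2+\tau^4)\int w\,d\theta=\lim_{n\to\infty}\int|\F_n|^2w\,d\theta
\le\lim_{n\to\infty}\prod_{k=1}^n(1-|r_k|^2)=0 .
\]
Thus $\mu$ is singular. For $n=f_j$ and $0<k<f_{j-1}$ we have $z^k\f_n=\f_{n+k}$,
so $\av{z^k|\f_n|^2}=0$. Hence the probability measures $|\f_{f_j}|^2d\mu$ converge
weakly to $d\theta/2\pi$, and $\mu$ has full support.

If $F$ continued meromorphically across an arc, it would be analytic on a smaller
arc. There $\mu$ would have the continuous density $\operatorname{Re}F/2\pi$. This
is impossible for a singular measure of full support. On the other hand, a solution
of a nontrivial Riccati equation with polynomial coefficients continues
meromorphically along every path which avoids a certain finite set. \eop

\begin{thm}
Let $\omega(n)\to\infty$. There is a measure which is not semiclassical for any
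$q$, and for which $d_n\le\omega(n)$ for all large $n$ and all $q$.
\end{thm}
\pf Choose positive integers $n_j$ such that $n_{j+1}\ge3n_j$, and
$\omega(n)\ge2n_j$ for $n\ge n_{j+1}$. Let $r_{n_j}=1/2$, and $r_n=0$ otherwise.
For $n_{j+1}\le n<n_{j+2}$, (\ref{jump}) gives
\[
\F_n=y_1+y_2,\qquad y_1=\tfrac12z^{n-n_{j+1}}\F_{n_j}^*,\quad
y_2=z^{n-n_j}\F_{n_j}.
\]
So $y=\F_n$ annihilates the determinant with rows $(y,\vt y,\vt^2y)$ and
$(y_i,\vt y_i,\vt^2y_i)$, $i=1,2$. The coefficient of $\vt^2y$ is nonzero, since
$y_1/y_2$ is not constant. After the displayed powers of $z$ are removed from the
last two rows, this is an equation of degree at most $2n_j\le\omega(n)$.

The same formula shows that each of $\F_{n_{j+1}}$ and $\F_{n_{j+1}}^*$ consists of
two blocks of exponents at least $n_j$ apart. Hence $\F_{n_{j+2}}$ consists of four
such blocks. By Lemma \ref{blocks}, $d_{n_{j+2}}\ge n_j$, so the measure is not
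semiclassical. \eop

In the remaining remarks $q=1$, and $\mu$ is the measure of Theorem \ref{fib}.

\medskip
\noindent{\bf Remark 4.} Requiring $r_n\ne0$ does not restore a characterization
valid for all orders. The monic polynomials of $\mu$ with an added mass $t>0$ at
$z=1$ are given by Geronimus' formula
\[
\tilde\F_n(z)=\F_n(z)-\frac{t\,\F_n(1)}{1+tK(1,1)}\,K(z,1),
\]
with $K$ as in (\ref{cd}). Since $K(0,1)=\ka_n(1-r_n)\f_n(1)\ne0$, all the
$\tilde\F_n(0)$ are nonzero when $t$ avoids a countable set. By (\ref{cd}) and
(\ref{tri}), $(1-z)\tilde\F_n$ is a sum of at most six terms $z^kp(z)$ with
$p\in\Pi_1$. Forming the Wronskian with a maximal independent set of these terms
gives an equation for $\tilde\F_n$ of order at most six and bounded degree. The new
measure is again singular with full support, so it is not Laguerre--Hahn.

\medskip
\noindent{\bf Remark 5.} The example transfers to the real line. As the $r_n$ are
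real, Szeg\H{o}'s mapping \cite[\S13.1]{Si} shows that the polynomials
$z^{-n}(\F_{2n}+\F_{2n}^*)/2$ in $x=(z+z^{-1})/2$ are orthogonal for the image of
$\mu$ on $[-1,1]$. For $f_j\le2n<f_{j+1}$ they equal
\[
T_n+\varepsilon_{j-1}\tau^2\,T_{|n-f_{j-1}|}+\varepsilon_j\tau\,T_{|n-f_j|},
\]
where $T_k$ is the Chebyshev polynomial. Each is annihilated by a product of three of
the commuting operators $(1-x^2)\partial_x^2-x\partial_x+k^2$, which has order six
and bounded degree. No smaller order is possible with bounded degree. Indeed, for
$2n$ nearest to $11f_j/10$ the six exponents of $z$ become arbitrarily far apart, and
Lemma \ref{blocks} applies after the change of variable. The image measure is
singular with support $[-1,1]$, so it is not Laguerre--Hahn. Thus the reduction to
order two or four which is attributed to Hahn (see \cite{KMR}) cannot in general keep
the degrees bounded.

\medskip
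We have not decided whether orders three to five force the Laguerre--Hahn property
when all $r_n\ne0$. Nor do our examples decide the fourth order conjecture on the
real line.

\end{document}
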